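# Silent universes in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider irrotational dust with a purely electric Weyl tensor, in any dimension $n+1\ge4$ and with any cosmological constant $\Lambda$. We find all solutions with at least three distinct principal expansions, one of which is spatially constant while another varies along its eigenspace. Two families exist in every dimension. They have $\Lambda>0$ and reduce to the Van den Bergh–Wylleman metrics when $n=3$. There are exactly two further families, both five-dimensional. One of them exists for every $\Lambda$ and contains inhomogeneous solutions of Weyl type G with positive density. The five-dimensional analogue of the silent universe conjecture is therefore false, even for $\Lambda=0$.

## 1. Introduction

Consider a spacetime of dimension $n+1\ge4$ satisfying
$$R_{ab}-\tfrac12Rg_{ab}+\Lambda g_{ab}=\mu u_au_b,\qquad \mu\ne0,\tag{1}$$
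with $u$ irrotational. It is a *silent universe* [1] if its Weyl tensor is purely electric relative to $u$. In arbitrary dimension this means $C_{uijk}=0$ for spatial $i,j,k$ [2]. We call the eigenvalues of the expansion tensor the *principal expansions*.

In four dimensions the algebraically special silent universes are the Friedmann and Szekeres models. Petrov type I requires three distinct principal expansions [3]. The silent universe conjecture [4, 5] asserts that for $\Lambda=0$ only the homogeneous Bianchi I models are of this type. Mars proved its vacuum version [6], and Wylleman and Van den Bergh proved it under a three-dimensional isometry group [7]. Apostolopoulos and Carot have presented an argument for the general case [8], which we do not use.

The closest earlier work is that of Van den Bergh and Wylleman [9]. They found all four-dimensional type I solutions with a vanishing principal expansion. These are inhomogeneous and require $\Lambda>0$. In higher dimensions the Szekeres models have been generalised by Chakraborty and Debnath [10], but those metrics have only two distinct principal expansions.

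We remove the restriction on the dimension in [9] and weaken its ansatz to the following.

> **(H)** One principal expansion $\theta_0$ depends on proper time only, and at least one of the others is not constant along the eigenspace of $\theta_0$.

The theorem in section 4 gives the general solution. Outside five dimensions, (H) forces $\theta_0=0$ and $\Lambda>0$. In five dimensions every non-static Friedmann dust model of positive density gives rise to a family of inhomogeneous solutions. For example,
$$ds^2=-dt^2+t\Big[dx_1^2+dx_2^2+\big(\mathbf p(y_1)\cdot\mathbf x+t^{-1}\big)^2dy_1^2+\big(\tfrac12|\mathbf x|^2+f(y_2)+t\big)^2dy_2^2\Big]\tag{2}$$
is a silent universe with $\Lambda=0$ for arbitrary functions $\mathbf p=(p_1,p_2)$ and $f$. In general it has no Killing vector. On an open set it has $\mu>0$ and is of type G, the most general type in the classification of [11].

Elimination by resultants, as used in [9], is not available when the number of variables is unbounded. Instead we separate variables and evaluate the field equations where a scale factor vanishes. This is in the spirit of the Painlevé test, but it is done algebraically, so the metric need only be smooth.

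## 2. Basic equations

All statements are local. We work on the open dense set where the multiplicities are locally constant, and where each function that we test vanishes either identically or nowhere.

Write $ds^2=-dt^2+g_t$ and put $\nu=\mu/(n-1)$, $\lambda=2\Lambda/(n-1)$. Let $\boldsymbol\theta$ be the expansion tensor and $\Theta$ its trace. The silent condition and the momentum constraint together say that $\boldsymbol\theta$ is a Codazzi tensor on each slice. The other field equations are
$$\mathrm{Ric}(g_t)+\dot{\boldsymbol\theta}+\Theta\boldsymbol\theta=(\nu+\lambda)\mathbf 1,\qquad \dot\Theta+\operatorname{tr}\boldsymbol\theta^2=\lambda-(n-2)\nu.\tag{3}$$

Let $\theta_A$ be the distinct principal expansions, $V_A$ their eigenspaces and $d_A=\dim V_A$. Put $m=d_0$. We use two published facts.

* **(F1)** A Codazzi tensor commutes with the Ricci tensor [12, Corollary 16.17].
* **(F2)** The curvature operator preserves each subspace $V_A\wedge V_B$ (Derdziński and Shen [13]).

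By (F1) and (3), $\boldsymbol\theta$ commutes with $\dot{\boldsymbol\theta}$, so the $V_A$ are independent of $t$. Choose an orthonormal eigen-coframe with $\partial_te^a=\theta_ae^a$. Differentiating $de^a=-\Gamma^a{}_b\wedge e^b$ and using the Codazzi equation gives $\dot\Gamma^a{}_b\wedge e^b=0$. Hence **the connection and curvature forms of the slices are independent of $t$.**

Now assume (H). Put
$$c=\exp\textstyle\int\theta_0\,dt,\qquad d\eta=dt/c,\qquad \mathcal H=c'/c,\qquad \vartheta_A=c(\theta_A-\theta_0),$$
where a prime denotes $\partial_\eta$. Fix a time $\eta_0$. For $A\neq0$ define
$$X_A=1/\vartheta_A(\eta_0),\qquad R_A=X_A\exp\textstyle\int_{\eta_0}^\eta\vartheta_A\,d\eta,\qquad T_A=R_A-X_A.$$
Thus $T_A(\eta_0)=0$, $T_A'(\eta_0)=1$ and $\vartheta_A=T_A'/R_A$. We set $R_0=X_0=1$. Sums over eigenspaces exclude $V_0$.

From now on $\langle\,,\rangle$, $\nabla$ and the curvature tensor $K$ refer to the metric $c^{-2}g_t$ at $\eta_0$. Let $W$ be its Codazzi tensor with eigenvalues $\vartheta_A(\eta_0)$. Then $\omega=\nabla W$ is totally symmetric, and for $v\in V_A$, $\bar v\in V_B$, $A\ne B$,
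$$\langle\nabla_Yv,\bar v\rangle=\omega(Y,v,\bar v)/(\vartheta_A-\vartheta_B).\tag{4}$$
Since $\vartheta_0=0$, the distribution $V_0$ is totally geodesic. We denote the metric of a leaf by $h$, its Ricci tensor by $r$, and its tangent vectors by $\alpha,\tilde\alpha$. The gradient and Hessian of a function will always be taken along the leaves.

For $Y\in V_A$ and a unit $v\in V_B$, with $B\ne0,A$, put $\gamma_B(Y)=\langle\nabla_vY,v\rangle$ and $\beta=\gamma_B(Y)X_B/X_A$. These do not depend on $v$. At time $\eta$ the Codazzi equation reads $Y(\vartheta_B)=\beta(R_A/R_B)'$. Its value at $\eta_0$ gives $Y(X_B)$, and integration then gives
$$\alpha(T_B)=0,\qquad \alpha(X_B)=X_B\gamma_B(\alpha),\tag{5}$$
$$Y(R_B)=\beta\,(R_A-R_B)\qquad(A\neq0).\tag{6}$$
So **on each leaf, $R_B=X_B+T_B$ is the sum of a function of position and a function of time.** We call $V_B$ *active* if $X_B$ is not constant on the leaves. By (H) at least one eigenspace is active. The indices $i,j,l$ will label active eigenspaces.

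Define
$$\psi_A(\alpha,\tilde\alpha)=X_AK(\alpha,v,\tilde\alpha,v),\qquad \chi_{AB}=X_AX_BK(v,\bar v,v,\bar v),$$
averaged over orthonormal pairs $v\in V_A$, $\bar v\in V_B$. With $N=c^2(\nu+\lambda)-\mathcal H'-(n-1)\mathcal H^2$, equations (3) become
$$r+\sum_Bd_B\frac{\psi_B+\mathcal HT_B'\,h}{R_B}=Nh,\tag{7}$$
$$\frac{T_A''+(n-1)\mathcal HT_A'+\operatorname{tr}\psi_A}{R_A}+\sum_B(d_B-\delta_{AB})\frac{T_A'T_B'+\chi_{AB}}{R_AR_B}+\mathcal H\sum_Bd_B\frac{T_B'}{R_B}=N,\tag{8}$$
$$n\mathcal H'+\sum_Bd_B\frac{T_B''+\mathcal HT_B'}{R_B}=\lambda c^2-(n-2)c^2\nu.\tag{9}$$
Equation (8) also holds for each single $v\in V_A$, without averaging over $v$. Mass conservation gives $\nu=M/(c^n\prod_BR_B^{d_B})$, with $M\ne0$ independent of time.

Along a flow line, (3) gives an analytic system of ordinary differential equations for the scale factors. Hence $c$ and the $T_A$ are analytic in $\eta$.

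## 3. Integrability conditions

**Proposition 1.** *Let $V_i$ be active and $A\ne0,i$. Then $d_i=1$, the tensor $\psi_i$ is a multiple of $h$, and $\chi_{iA}$ does not depend on $v\in V_A$. Denote the multiple by $\psi_i$ as well. On each leaf there are rational functions $\Psi_i(z)$ and $G_{iA}(z)$ such that*
$$\psi_i=\Psi_i(X_i),\qquad T_i''+(n-1)\mathcal HT_i'=-(n-2)\Psi_i(-T_i),\tag{10}$$
$$\psi_iX_A-\chi_{iA}=G_{iA}(X_i),\qquad T_i'T_A'-\Psi_i(-T_i)\,T_A=G_{iA}(-T_i).\tag{11}$$
*Moreover $w_i:=\mathcal H+\Psi_i(-T_i)/T_i'$ does not vanish identically.*

**Proof.** Fix a point of the leaf. Let $\mathcal T$ be the field generated over $\mathbb C$ by the finitely many functions of $\eta$ that occur. Let $\mathcal X$ be the field generated by the Taylor series, at that point, of the finitely many functions of position that occur. Either field may be enlarged when needed.

The two fields are linearly disjoint. So (7)–(9) are identities in the fraction field of the noetherian domain $\mathcal A=\mathcal T\otimes_{\mathbb C}\mathcal X$. As $T_i$ and $X_i$ are non-constant,
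$$\mathcal A/(R_i)=\mathcal T\otimes_{\mathbb C(z)}\mathcal X,\qquad z\mapsto-T_i,\quad z\mapsto X_i.$$
This ring is non-zero, and it is reduced because the characteristic is zero. If an element of $\mathcal T$ equals an element of $\mathcal X$ in this ring, both come from the same element of $\mathbb C(z)$. We write $\equiv$ for congruence modulo $R_i$.

Localise $\mathcal A$ at any minimal prime over $R_i$. The result is a discrete valuation ring with uniformiser $R_i$, in which the non-zero elements of $\mathcal T$ and $\mathcal X$ are units. The left side of (9) has a pole of order at most $\max_B\operatorname{ord}R_B$. The right side has a pole of order exactly $\sum_Bd_B\operatorname{ord}R_B$. Hence $d_i=1$ and all other $R_B$ are units.

Now $\rho=c^2\nu R_i$ is a unit, and the residues of (9), (7) and (8) are
$$T_i''+\mathcal HT_i'\equiv-(n-2)\rho,\qquad \psi_i+\mathcal HT_i'h\equiv\rho h,\qquad \frac{T_i'T_A'+\chi_{iA}}{R_A}+\mathcal HT_i'\equiv\rho.$$
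Elements of $\mathcal X$ that are congruent are equal. So $\psi_i$ is a multiple of $h$ and $\chi_{iA}$ is independent of $v$. Eliminating $\rho$ gives
$$T_i''+(n-1)\mathcal HT_i'\equiv-(n-2)\psi_i,\qquad T_i'T_A'+\chi_{iA}\equiv\psi_iR_A,\qquad \mathcal HT_i'+\psi_i\not\equiv0.$$
The two congruences hold at every minimal prime, hence in $\mathcal A/(R_i)$. The first separates into (10), and the second then separates into (11).

The rational functions are determined by the equations in $\eta$, so they do not depend on the chosen point. The relations in position therefore hold on the whole leaf. ∎

The second Bianchi identity gives, along a leaf and for each unit $v\in V_A$ (see the appendix),
$$d\chi_{iA}=\psi_A(\nabla X_i,\cdot)+\psi_i\,dX_A.\tag{12}$$
Differentiating the two equations (11), and using (10) and (12), we get
$$\psi_A(\nabla X_i,\cdot)=\varphi_{iA}\,dX_i,\qquad \varphi_{iA}=\partial_z\Psi_i(X_i)\,X_A-\partial_zG_{iA}(X_i),\tag{13}$$
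$$\begin{aligned}T_A''&=(n-1)w_iT_A'-\partial_z\Psi_i(-T_i)\,T_A-\partial_zG_{iA}(-T_i)\\&\equiv(n-1)w_iT_A'+\varphi_{iA}-\partial_z\Psi_i(X_i)\,R_A.\end{aligned}\tag{14}$$
Equation (13) also holds for each single $v$.

In four dimensions the eigendirections are hypersurface orthogonal [3]. The next result gives what we need of this in any dimension.

**Proposition 2.** *The distribution $V_0^\perp$ is integrable. For every $A\ne0$, $\psi_A$ is a multiple of $h$ and $\nabla^2X_A=-\psi_Ah$.*

**Proof.** By (4), integrability follows if $\omega$ vanishes on $V_0\otimes V_B\otimes V_C$ for all distinct $B,C\neq0$. Suppose such a component is non-zero, and denote it again by $\omega$.

Apply (4) at time $\eta$ to $\langle\nabla_v\alpha,\bar v\rangle$ and $\langle\nabla_{\bar v}\alpha,v\rangle$, with $v\in V_B$ and $\bar v\in V_C$. Since the connection forms are independent of time, we get $T_B=T_C=:T$. Put $\delta=X_B-X_C=R_B-R_C\ne0$. The contracted Bianchi identity gives (see the appendix)
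$$\delta\,T''\omega=(R_B\boldsymbol\psi_C-R_C\boldsymbol\psi_B)\,\omega.\tag{15}$$
Here $\boldsymbol\psi_B$ is $X_B$ times the curvature operator on $V_0\otimes V_B$, and similarly for $C$.

If $B=i$ is active, then $\boldsymbol\psi_B=\psi_i$ is a scalar and (15) gives $T''\equiv\psi_i$. With (10) this means $w_i=0$, a contradiction. So $B$ and $C$ are inactive.

Fix an active $i$ and suppose $\omega(\nabla X_i,\cdot,\cdot)\ne0$. By (13) and (15), $\delta T''=R_B\varphi_{iC}-R_C\varphi_{iB}$. Substituting $\varphi_{iB}$ and $\varphi_{iC}$ from (14) gives $w_iT'\equiv0$, again a contradiction. Hence $\omega(\nabla X_i,\cdot,\cdot)=0$.

Let $\mathbf X=W^{-1}$ on $V_0^\perp$. By the Codazzi equation, the splitting tensor $Y\mapsto(\nabla_Y\alpha)^\perp$ equals $(\nabla_\alpha\mathbf X)\mathbf X^{-1}$. Along geodesics of a leaf it obeys the Riccati equation familiar from the theory of relative nullity [14], which becomes
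$$\nabla^2_{\alpha,\alpha}\mathbf X=-K_\alpha\mathbf X,\qquad \langle K_\alpha v,\bar v\rangle=K(\alpha,v,\alpha,\bar v).\tag{16}$$
By (F2), $V_0^\perp$ is flat along the leaves, so $\nabla^2\mathbf X$ is symmetric in its two directions. It is also block diagonal with respect to the $V_A$.

We have shown that each active $V_i$ is parallel along the leaves. So $\nabla^2X_i=-\psi_ih$, and the sum of the inactive eigenspaces is parallel too. Restrict $\mathbf X$ to this sum. There $\nabla\mathbf X$ has zero diagonal blocks and vanishes in the direction $\nabla X_i$. Differentiating the last statement gives
$$\nabla^2\mathbf X(\alpha,\nabla X_i)=\psi_i\nabla_\alpha\mathbf X.$$
The left side is block diagonal and the right side is off-diagonal, so both vanish. Thus $\varphi_{iA}=0$ for inactive $A$. Moreover $\nabla\mathbf X=0$, unless $\Psi_i=0$.

Suppose $\Psi_i=0$. Then (13) and (14) give $T_A''=(n-1)\mathcal HT_A'$ for every inactive $A$, so these $T_A$ coincide. The functions $1$ and $1/R_A$ of $\eta$ are then linearly independent. The trace-free part of (7) shows that each inactive $\psi_A$ is a multiple of $h$, and it is zero because $\varphi_{iA}=0$. By (16),
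$$0=\tfrac12\Delta\operatorname{tr}\mathbf X^2=|\nabla\mathbf X|^2-\sum_{A\text{ inactive}}d_AX_A\operatorname{tr}\psi_A=|\nabla\mathbf X|^2.$$

In all cases $\nabla\mathbf X=0$ on the inactive eigenspaces. So the component of $\omega$ vanishes, and $\psi_A=0$ for inactive $A$. ∎

The splitting tensor is now diagonal. Consequently there are coordinates $(x,y)$ in which
$$ds^2=c^2\Big[-d\eta^2+h(x)+\sum_AR_A^2\,h_A(y)\Big],\qquad R_A=X_A(x,y)+T_A(\eta,y),\tag{17}$$
where $h_A$ is a metric on $V_A$.

By (F2), the second fundamental forms of the submanifolds $x=$ const are Codazzi tensors. The argument of section 2 then shows that the connection forms of $\sum R_A^2h_A$ are independent of $x$ as well as of $\eta$. In particular, $\beta$ in (6) is independent of $x$ when $Y$ is. The Gauss equation gives
$$\chi_{AB}=\tilde\chi_{AB}(y)-\nabla X_A\cdot\nabla X_B,$$
where $\tilde\chi_{AB}$ comes from the curvature of $\sum R_A^2h_A$.

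**Proposition 3.** *On each leaf $\Psi_i(z)=kz+s_i$, with the same $k$ for all active $i$, and $r=(m-1)k\,h$.*

**Proof.** By (7), $r$ is a multiple of $h$; we denote the multiple by $r$ as well. Adding $n-2$ times (7) to (9) shows that
$$r+\sum_i\frac{\Psi_i(X_i)-\Psi_i(-T_i)}{X_i+T_i}\quad\text{is independent of }x.\tag{18}$$

*The case $m\ge2$.* The divergence of $\nabla^2X_i=-\psi_ih$ gives $r=(m-1)\partial_z\Psi_i(X_i)$ for each $i$. So it suffices to show that $r$ is constant.

Suppose not. Then all the gradients are parallel, say $\nabla X_j=\phi_j\nabla X_1$. Differentiating gives $d\phi_j\otimes dX_1=(\phi_j\psi_1-\psi_j)h$. The left side has rank at most one, so $\phi_j$ is constant and $\psi_j=\phi_j\psi_1$. Then (18) says that, for certain functions $\tau_j(\eta)$,
$$(m-1)\partial_z\Psi_1(z)+\sum_j\frac{\Psi_1(z)-\Psi_1(\tau_j)}{z-\tau_j}$$
is independent of $z$. At a pole of $\Psi_1$ the first term would dominate. If $\Psi_1$ were a polynomial of degree at least two, the leading terms would add up. So $\Psi_1$ is affine and $r$ is constant after all.

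*The case $m=1$.* Here $r=0$ and $\psi_i=-\partial_x^2X_i$. If only one eigenspace is active, (18) shows at once that $\Psi_i$ is affine. Otherwise (13) gives, for $i\ne j$,
$$\Psi_j(X_j)=\partial_z\Psi_i(X_i)\,X_j-\partial_zG_{ij}(X_i).\tag{19}$$

Suppose $\Psi_1$ is not affine. Then (19), with $X_1$ on the left, shows that every $X_j$ is algebraic over $\mathbb C(X_1)$. By (11) and the Gauss equation, so is $\partial_xX_1\,\partial_xX_j$ for $j\neq1$, and hence so is $\partial_xX_1$. The $X_j$ and their derivatives therefore generate an algebraic function field in one variable.

Fix a generic $\eta$. Since $\Psi_1$ is not affine, this field has a place at which $\psi_1/R_1$ is unbounded. In a local parameter $\tau$, write $\partial_x=\tau^{-e}\cdot(\text{unit})\cdot\tau\partial_\tau$. If $e\le0$, then $\partial_x^2X_1/R_1$ would be bounded. So $e>0$, and after a shift of $x$ all $X_j$ are Puiseux series in $x$. There are two possibilities.

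* Some of the $X_j$ have poles, with leading exponents $p_j<0$. Then the coefficient of $x^{-2}$ in (18) is $-\sum p_j(p_j-1)\ne0$, which is impossible.
* All $X_j$ have finite limits $\xi_j$. Let $p$ be the least exponent other than $0$ and $1$ in their series. Then $p<2$, because $\psi_1$ is unbounded. We have $\psi_j=\hat\psi_jx^{p-2}+\dots$ with some $\hat\psi_j\neq0$, while $\chi_{jA}=o(x^{p-2})$. At order $x^{p-2}$, (18) gives $\sum_j\hat\psi_j/(\xi_j+T_j)=0$. The difference of (7) and (8) for $A=l$ gives the same equation with the term $j=l$ omitted. So every $\hat\psi_l$ vanishes, which is impossible.

Hence $\Psi_i=k_iz+s_i$ for all $i$, and (19) reads $\partial_zG_{ij}(X_i)=(k_i-k_j)X_j-s_j$. If $k_i\ne k_j$, then $X_i$ and $X_j$ are rational functions of each other, so they are related by a Möbius map. The derivative of a rational function has no simple pole, so this map is affine. But then $\partial_x^2X_i=-k_iX_i-s_i$ and its counterpart for $j$ give $k_i=k_j$. ∎

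For inactive $A$ put $s_A=-kX_A$, so that $\psi_A=kX_A+s_A$ for all $A\ne0$. Define the $x$-independent quantities
$$S_A=s_A-kT_A=\psi_A-kR_A,\qquad \zeta_A=S_A/T_A',\qquad w_A=\mathcal H+\zeta_A.$$
By (13), $\partial_zG_{iA}=-s_A$. So (10) and (14) become
$$T_i''=-(n-1)\mathcal HT_i'-(n-2)S_i,\tag{20}$$
$$T_A''=(n-1)w_iT_A'+S_A\qquad(A\ne0,i).\tag{21}$$
From (20) and $S_i'=-kT_i'$ we obtain the Riccati equation
$$w_i'=\mathcal H'-\mathcal H^2-k-(n-3)\mathcal Hw_i+(n-2)w_i^2.\tag{22}$$
Suppose that some $T_A$ with $A\neq i$ also satisfies (20). Then (21) gives $w_A=-w_i$. Both $w=w_i$ and $-w$ solve (22), so
$$w'=-(n-3)\mathcal Hw,\qquad (n-2)w^2=\mathcal H^2+k-\mathcal H'.\tag{23}$$

**Proposition 4.** *If there are at least three principal expansions, there are exactly three. The function $k$ is constant, $w_1$ depends on $\eta$ only, and one of the following holds.*

* **(I)** *$V_1$ and $V_2$ are active, $w_2=-w_1$, and $\sum R_A^2h_A=R_1^2dy_1^2+R_2^2dy_2^2$ with $R_i=R_i(\eta,x,y_i)$.*
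* **(II)** *Only $V_1$ is active, $\vartheta_2=\zeta_1$, and $\sum R_A^2h_A=R_1(\eta,x,y)^2dy^2+R_2(\eta)^2h_2$ with $h_2$ independent of $y$.*

**Proof.** Any two active eigenspaces have $w_i=-w_j\ne0$, so at most two are active. If two are active there is no further $V_A$, since (21) would give $w_1=w_2$.

Let $Y\in V_A$ be independent of $x$, with $A\ne0,i$. By (6),
$$Y(X_i)=\beta(X_A-X_i),\qquad Y(T_i)=\beta(T_A-T_i).$$
The Hessian of the first equation is $Y(\psi_i)=\beta(\psi_A-\psi_i)$. Since $X_i$ depends on $x$, this splits into $Y(k)=0$ and $Y(s_i)=\beta(s_A-s_i)$.

Suppose $\beta\ne0$. Applying $Y$ to (20) shows that $T_A$ satisfies (20). So (23) holds, and therefore $Y(w_i)=0$. But direct calculation gives
$$Y(w_i)=\beta(\zeta_A-\zeta_i)\,T_A'/T_i'=-2\beta w_iT_A'/T_i'\ne0.$$
Hence $\beta=0$, and $R_i$, $w_i$ and $k$ are constant along $V_A$. If two eigenspaces are active, this proves (I).

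Now let only $V_1$ be active. For $Y\in V_1$ and inactive $A$, (6) gives $Y(X_A)=\beta(X_1-X_A)$. Only $X_1$ depends on $x$, so this $\beta$ vanishes too.

Let $Y_a$ be an eigenframe that is orthonormal for the $h_A$, with dual frame $\sigma^a$. For inactive $a,b$ the first structure equation of $\sum R_A^2h_A$ gives
$$R_1\,d\sigma^1(Y_a,Y_b)=\Gamma^1{}_a(Y_b)R_a-\Gamma^1{}_b(Y_a)R_b.$$
Only $R_1$ depends on $x$, so both sides vanish. If $a$ and $b$ belong to different eigenspaces, $R_a/R_b$ depends on $\eta$, and so $\Gamma^1{}_a(Y_b)=0$. All other components of $\Gamma^1{}_a$ are multiples of the coefficients $\beta$ just shown to vanish.

Thus $V_1$ splits off as a Riemannian factor, and $\chi_{1A}=0$. The congruence $T_1'T_A'+\chi_{1A}\equiv\psi_1R_A$ now gives $\vartheta_A=\zeta_1$ for every inactive $A$. So there is only one inactive eigenspace. The function $\vartheta_2=\zeta_1$ is constant along $V_0$, $V_1$ and $V_2$, and $k$ is then constant by (22). ∎

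## 4. Solutions with a spatially constant principal expansion

In the following list, $R$ and $R_i$ denote the brackets that are squared in front of $dy^2$ and $dy_i^2$. The constants $a$ and $b$ are non-zero.

**Theorem.** *A silent universe of dimension $n+1\ge4$ that satisfies (H) and has at least three distinct principal expansions is locally one of the following, on an open dense set. Conversely, each of these metrics is a silent universe wherever it is non-degenerate and $\mu\neq0$.*

**(A)** *Any $n\geq3$, with $k=a^2/(n-2)$ and $\Lambda=\frac12(n-1)a^2$:*
$$ds^2=-dt^2+h+(X_1+e^{-at})^2dy_1^2+(X_2+e^{at})^2dy_2^2,\qquad \mu=(n-1)k\,\frac{X_1X_2-1}{R_1R_2}.$$
*Here $h(x)$ has dimension $n-2$ and Ricci tensor $(n-3)kh$. The functions $X_i(x,y_i)$ satisfy*
$$\nabla^2X_i=-kX_ih,\qquad \nabla X_1\cdot\nabla X_2+kX_1X_2=-(n-3)k.$$

**(B)** *Any $n\geq3$, with $k=(n-2)a^2$ and $\Lambda=\frac12(n-1)k$:*
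$$ds^2=-dt^2+dx^2+(X+e^{-(n-2)at})^2dy^2+e^{2at}h_2,\qquad \mu=-2\Lambda e^{-(n-2)at}/R.$$
*Here $h_2$ is Ricci-flat of dimension $n-2$, and $X(x,y)$ satisfies $\partial_x^2X=-kX$.*

**(C)** *$n=4$ and any $\Lambda$:*
$$ds^2=-dt^2+c^2\big[h+(X_1+P^{-1})^2dy_1^2+(X_2+P)^2dy_2^2\big],\qquad \mu=\frac{6b^2(X_1X_2-1)}{c^4R_1R_2}.$$
*Here $h(x)$ is a surface of constant curvature $k$, and $c(t)$ is any non-constant solution of the Friedmann equation*
$$\dot c^2+k=\tfrac16\Lambda c^2+b^2/c^2.$$
*The function $P$ is $\exp\int2b\,c^{-2}dt$. The quantities*
$$s_1=P^{-1}\big[k-2b(b-c\dot c)/c^2\big],\qquad s_2=P\big[k-2b(b+c\dot c)/c^2\big]$$
*are then constant, and the functions $X_i(x,y_i)$ satisfy*
$$\nabla^2X_i=-(kX_i+s_i)h,\qquad \nabla X_1\cdot\nabla X_2+kX_1X_2+s_1X_2+s_2X_1=-k.\tag{24}$$

**(D)** *$n=4$ and $\Lambda=3a^2$, with $Q=Q_0+Q_1e^{2at}$ for non-zero constants $Q_0,Q_1$:*
$$ds^2=-dt^2+Q\big[dx^2+(X+e^{2at}/Q)^2dy^2+e^{-2at}h_2\big],\qquad \mu=-\frac{6a^2Q_0(1+Q_1X)e^{2at}}{Q^2R}.$$
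*Here $h_2$ is a surface of constant curvature $2a^2Q_1$, and $X(x,y)$ satisfies $\partial_x^2X=-2a^2Q_0X$.*

For metrics of the forms (I) and (II), the Codazzi equation holds identically and the spatial Ricci tensor is block diagonal. So it remains to solve (7)–(9). Each equation is accounted for below, which also proves the converse. We are free to move a function of $y_i$ between $X_i$ and $T_i$, and to rescale $R_i$ by reparametrising $y_i$.

### 4.1 Two active eigenspaces

Here $m=n-2$, and (23) holds with $w=w_1=-w_2$. Using (20), the combination $(9)+(n-2)(7)$ becomes
$$2\mathcal H'+(n-2)(\mathcal H^2+k)=\lambda c^2.$$
By (23) this is equivalent to
$$n(\mathcal H^2+k)=\lambda c^2+2(n-2)w^2.\tag{25}$$
Differentiating (25), and eliminating $w'$ and $\mathcal H'$, gives
$$(n-4)\,\mathcal H\,w^2=0.$$
So either $c$ is constant or $n=4$.

Define $P$ by $P'/P=(n-2)w$. Equation (20) reads $T_i''/T_i'=-\mathcal H-(n-2)w_i$. Since $(n-4)\mathcal H=0$, its solutions are $T_1=P^{-1}$ and $T_2=P$, up to the freedom just mentioned. The constants $s_i=kT_i+\zeta_iT_i'$ are
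$$s_1=P^{-1}[k-(n-2)w(w-\mathcal H)],\qquad s_2=P[k-(n-2)w(w+\mathcal H)].$$

Subtracting (7) from either of the equations (8) gives the single condition
$$T_1'T_2'-\nabla X_1\cdot\nabla X_2=\psi_1R_2+\psi_2R_1-kR_1R_2.\tag{26}$$
This separates into
$$\nabla X_1\cdot\nabla X_2+kX_1X_2+s_1X_2+s_2X_1=T_1'T_2'+k-s_1P-s_2P^{-1}=-k-(n-2)(n-4)w^2.$$
Finally, (7) gives the density:
$$c^2\nu=(n-2)w^2+w(\vartheta_1-\vartheta_2)=(n-2)w^2\,\frac{X_1X_2-1}{R_1R_2}.$$

If $c$ is constant, take $c=1$. Then $w$ is constant, $k=(n-2)w^2$, $s_i=0$ and $\lambda=(n-2)k$. This is (A), with $a=(n-2)w$.

Otherwise $n=4$ and $w=b/c$. Since $\mathcal H=\dot c$, equation (25) is the Friedmann equation, and we obtain (C).

### 4.2 One active eigenspace

Put $\zeta=\zeta_1=\vartheta_2$ and $q=m+1$, so that $d_2=n-q$ and $2\le q\le n-1$. By (20), equation (8) for $V_1$ coincides with (7). Equation (8) for $V_2$ says that $\mathrm{Ric}(h_2)=r_2h_2$, where $r_2$ is constant and
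$$r_2/R_2^2=mk-\zeta'-d_2\zeta^2-(n-1)\mathcal H\zeta.\tag{27}$$
The combination $(9)+(n-2)(7)$ is
$$2\mathcal H'+(n-2)\mathcal H^2+(m-1)k+d_2\zeta(2\mathcal H+\zeta)=\lambda c^2.\tag{28}$$

We return to proper time and use the variables
$$\theta=\theta_2=w_1/c\ne0,\qquad \sigma=\theta_0-\theta_2=-\zeta/c\ne0,\qquad \kappa=k/(c^2\sigma).$$
Equation (22) and the constancy of $k$ give
$$\dot\sigma=\sigma[(n-2)\theta+\kappa],\qquad \dot\kappa=-\kappa(n\theta+2\sigma+\kappa).$$
Equation (27) becomes $r_2/(cR_2)^2=\sigma[2(n-1)\theta+q(\sigma+\kappa)]$, and the constancy of $r_2$ gives
$$\dot\theta=-\theta(n\theta+q\sigma+\kappa).$$
Then (28) reads
$$\lambda=q\sigma(\sigma+\kappa)+2(n-2)\sigma\theta-\theta(n\theta+2\kappa).$$

As in [9], we propagate this algebraic relation along the flow. We find $\dot\lambda=2\theta F$, where
$$F=(n\theta+\kappa)(n\theta+2\kappa)+\sigma(\ell\theta+2\kappa),\qquad \ell=nq-2n+4.$$
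Hence $F=0$. A homogeneous polynomial $f$ of degree $d$ in $\theta,\sigma,\kappa$ satisfies $\dot f=\sigma Df-d(n\theta+\kappa)f$, where $D$ is the derivation
$$D\theta=-q\theta,\qquad D\kappa=-2\kappa,\qquad D\sigma=2(n-1)\theta+2\kappa.$$
So $f=0$ implies $Df=0$. We compute
$$DF+2F=-\theta E,\qquad E=2(n^2+nq-6n+4)\theta+(nq-4)\kappa+(q-2)\ell\sigma,$$
$$DE=2(q-1)(nq-4n+4)\,[(n-2)\theta+\kappa].$$
Both $E$ and $DE$ must vanish, which leaves two cases.

**The case $nq=4(n-1)$.** Then $n$ divides $4$, so $(n,q)=(4,3)$ and $d_2=1$. The equation $E=0$ reads $2\theta+\sigma+\kappa=0$. Since $\zeta_2=-k/\zeta=c\kappa$, this says $w_2=-w_1$. By (21), $T_2$ then satisfies (20). The calculation of section 4.1 applies unchanged, with $X_2$ independent of $x$, so the solution is among those already found.

**The case $\kappa=-(n-2)\theta$.** Now $\sigma$ is constant. Also $0=D(\kappa/\theta)=(q-2)\kappa/\theta$, so $q=2$ and $m=1$. Then
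$$F=2(4-n)\,\theta\,(\theta+\sigma),$$
so either $\theta_0=0$ or $n=4$.

If $\theta_0=0$, take $c=1$ and put $\theta=-\sigma=a$. Then $k=\lambda=(n-2)a^2$ and $r_2=0$. The equation $s_1-kT_1=\zeta T_1'$ gives $T_1=e^{-(n-2)at}$, after a shift that makes $s_1=0$. This is (B).

If $n=4$ and $\theta_0\ne0$, put $\sigma=a$ and $Q=c^2$. Then $\lambda=2a^2$ and $k=-2a\theta Q\neq0$. Hence $\dot Q=2aQ-k/a$, so $Q=Q_0+Q_1e^{2at}$ with $k=2a^2Q_0$. Taking $R_2=e^{-at}$ gives $r_2=2a^2Q_1$. The equation $s_1-kT_1=\zeta T_1'$ gives $T_1=e^{2at}/Q$, again with $s_1=0$. This is (D).

In both cases (7) gives the stated density. This completes the proof of the theorem. ∎

### 4.3 Consequences

**A vanishing principal expansion.** If $\theta_0=0$, only (A) and (B) occur, so $\Lambda>0$ in every dimension.

When $\theta_0=0$, hypothesis (H) is automatic if $\Theta\neq0$ and $V_0^\perp$ is integrable. Indeed, if no eigenspace were active, then $\nabla\mathbf X=0$ and (16) would give $\psi_A=0$. By (7), $\mu$ would be constant along the flow, so $\Theta=0$.

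For $n=3$ and Petrov type I, integrability holds by [3]. The ansatz of [9] is therefore a special case of (H), and (A) and (B) with $n=3$ are the two metrics found there.

**Five dimensions.** The following shows that the five-dimensional analogue of the silent universe conjecture fails.

**Corollary.** *For every $\Lambda$ there are five-dimensional silent universes with $\mu>0$ that are spatially inhomogeneous and of Weyl type G. For $\Lambda=0$ there are such solutions without any Killing vector.*

**Proof.** Take any $c(t)$ as in (C). On a surface of constant curvature $k$, the Hessian equation in (24) has a local solution with any prescribed value and gradient at a point. The left side of the second equation in (24) is then independent of $x$.

Choose $X_1=X_2=2$ and $\nabla X_1\ne0$ at a point, and solve the second equation for $\nabla X_2$ there. Near that point $R_1,R_2>0$ and $\mu>0$. The numbers $0,\vartheta_1,\vartheta_2$ are distinct, and $\theta_1$ is not constant on the slices.

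The Weyl type can be computed in the conformal metric $c^{-2}ds^2$. Its curvature operator is diagonal. By (26), its spatial sectional curvatures are $k$, $k+S_i/R_i$ and $k+S_1/R_1+S_2/R_2$. For a null vector $\partial_\eta+e$ with $e$ a spatial unit vector, the tidal form on $e^\perp$ is therefore a multiple of the metric plus the restriction of
$$\operatorname{diag}\Big(0,0,\frac{S_1-T_1''}{R_1},\frac{S_2-T_2''}{R_2}\Big)=-6w^2\operatorname{diag}\Big(0,0,\frac1{PR_1},\frac P{R_2}\Big).$$
The null vector is Weyl aligned exactly when this restriction is a multiple of the metric. Every hyperplane $e^\perp$ contains a non-zero vector of $V_0$, where the form vanishes. It also contains a non-zero vector of $V_1\oplus V_2$, where the form is definite. So there is no aligned null direction, and the type is G.

For $\Lambda=k=0$ take $c^2=P=t$ and $b=\frac12$, so that $s_1=0$ and $s_2=-1$. Then $X_1=\mathbf p(y_1)\cdot\mathbf x$ and $X_2=\frac12|\mathbf x|^2+f(y_2)$ solve (24). This is the metric (2), with
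$$\mu=\frac{3(X_1X_2-1)}{2t^2R_1R_2}.$$
Where $X_1,X_2>1$ it has $\mu>0$ and is of type G.

A Killing vector preserves $u$, the principal expansions and their eigenspaces, and hence also $t$, $X_1$ and $X_2$. So it has the form $\xi_0+C_1\partial_{y_1}+C_2\partial_{y_2}$, with $C_i$ constant and $\xi_0$ a Killing vector of the $\mathbf x$-plane. If $f$ is non-constant, invariance of $X_2$ forces $C_2=0$ and makes $\xi_0$ a rotation about the origin. If $|\mathbf p|$ is non-constant, invariance of $X_1$ then forces $C_1=0$ and $\xi_0=0$. ∎

Positive density is also possible globally. In (C) take $\Lambda=0$, $k=-1$, $b=1$, $c^2=t^2-1$ and $P=(t-1)/(t+1)$, so that $s_1=s_2=-1$. With $X_1=f_1(y_1)e^x-1$ and $X_2=-f_2(y_2)e^x-1$ we obtain
$$ds^2=-dt^2+(t^2-1)\Big[dx^2+e^{2x}dz^2+\Big(f_1e^x+\frac2{t-1}\Big)^2dy_1^2+\Big(f_2e^x+\frac2{t+1}\Big)^2dy_2^2\Big].$$
Its density is
$$\mu=\frac{6\,[f_1f_2e^{2x}+(f_1-f_2)e^x]}{(t^2-1)^2|R_1R_2|}.$$
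For $f_1\ge f_2>0$ this metric is regular on $(1,\infty)\times\mathbb R^4$, with complete slices and $\mu>0$ everywhere.

## 5. Conclusion

Under hypothesis (H), the silent universes with at least three principal expansions form four explicit families. The solutions of Van den Bergh and Wylleman extend to every dimension as families (A) and (B), and they still require $\Lambda>0$. Five dimensions are exceptional, because the decisive integrability conditions contain the factors $n-4$ and $nq-4n+4$. There the spatially constant principal expansion need not vanish, and inhomogeneous solutions of type G exist for every value of $\Lambda$. Families (C) and (D), and families (A) and (B) with $n\ge4$, appear to be new.

We make no claim about silent universes that violate (H), and in particular none about the four-dimensional conjecture. For $n\ge4$ the case left out includes a vanishing principal expansion with non-integrable $V_0^\perp$ and no active eigenspace. A natural next question is whether, in some dimension above four, an inhomogeneous silent dust universe can have $n$ distinct principal expansions. The theorem shows that such a solution cannot satisfy (H).

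## 6. Appendix

We derive the two consequences of the Bianchi identities used in section 3. Our convention is that $K(v,\bar v,v,\bar v)$ is the sectional curvature of an orthonormal pair.

**Equation (12).** Let $e\in V_i$ and $v\in V_A$ be unit vector fields. Let $\gamma_B^\sharp=\nabla X_B/X_B\in V_0$. By (F2), and because $K(e,v,e,v)$ does not depend on $v$,
$$\begin{aligned}(\nabla_\alpha K)(e,v,e,v)&=\alpha\big(K(e,v,e,v)\big),\\(\nabla_eK)(v,\alpha,e,v)&=\gamma_i(\alpha)K(e,v,e,v)-K(\alpha,v,\gamma_i^\sharp,v),\\(\nabla_vK)(\alpha,e,e,v)&=\gamma_A(\alpha)K(e,v,e,v)-K(\alpha,e,\gamma_A^\sharp,e).\end{aligned}$$
The three expressions sum to zero. Multiplying by $X_iX_A$ and using (5) gives (12).

By (F2) and the first Bianchi identity, $K(\alpha,v,\tilde\alpha,\bar v)$ is symmetric in $v,\bar v\in V_A$. So (13) may be polarised in $v$, which is how it is used in Proposition 2.

**Equation (15).** Let $\alpha\in V_0$, $v\in V_B$ and $\bar v\in V_C$, with $B,C$ distinct and non-zero. The spacetime Ricci tensor is $(\nu+\lambda)g+\mu\,u\otimes u$. So the $(\alpha,v,\bar v)$ component of the divergence of the spacetime curvature tensor $\mathcal R$ vanishes.

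Since $\mathcal R_{uijk}=0$, only the spatial connection contributes. By the Gauss equation, the spatial part of $\mathcal R$ obeys (F2). In an orthonormal eigenframe $e_a$ at time $\eta$ we therefore have
$$\sum_a\big[\mathcal R(e_a,\nabla_a\alpha,v,\bar v)+\mathcal R(e_a,\alpha,\nabla_av,\bar v)+\mathcal R(e_a,\alpha,v,\nabla_a\bar v)\big]=0.$$
The relevant component of $\omega$ at time $\eta$ is a multiple of its value at $\eta_0$. Inserting (4) gives
$$\Big(\frac1{\vartheta_B}-\frac1{\vartheta_C}\Big)\mathcal R_{BC}\,\omega-\frac1{\vartheta_B}\mathcal R_{0C}\,\omega+\frac1{\vartheta_C}\mathcal R_{0B}\,\omega=0,$$
where $\mathcal R_{BC}$ is the curvature operator on $V_B\otimes V_C$.

Let $\boldsymbol\chi$ be $X_BX_C$ times the operator $K$ on $V_B\otimes V_C$. Then
$$c^2\mathcal R_{BC}=\frac{\boldsymbol\chi}{R_BR_C}+(\mathcal H+\vartheta_B)(\mathcal H+\vartheta_C),\qquad c^2\mathcal R_{0B}=\frac{\boldsymbol\psi_B}{R_B}+\mathcal H(\mathcal H+\vartheta_B).$$
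The terms in $\mathcal H$ cancel. With $T_B=T_C=T$ we are left with
$$\delta\,(T'^2+\boldsymbol\chi)\,\omega=(R_B^2\boldsymbol\psi_C-R_C^2\boldsymbol\psi_B)\,\omega.$$
Differentiating in $\eta$ and dividing by $2T'$ gives (15).
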